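\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wave maps via an averaged frame]{Wave maps on a curved background\\ via an averaged frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lawrie's theorem that wave maps on $\R\times(\R^4,g)$, with $g$ close to the Euclidean metric, exist globally and are unique for data that are small in $\dot H^2\times\dot H^1$. We replace the Coulomb frame by an explicit one: the average, over all directions, of parallel transport from infinity along straight rays. Its derivatives are bounded pointwise by integrals of the curvature, so there is no gauge equation to solve. The only dispersive input is the scalar Strichartz estimate of Metcalfe and Tataru, used as published. As in the original proof, $g$ must satisfy their asymptotic flatness condition. We show that the theorem is false if this condition is omitted.
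\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wave Maps}
A wave map is a wave constrained to take its values in a Riemannian manifold. Let $(M,g)=(\R^4,g)$ and give $\R\times M$ the metric $\eta=\mathrm{diag}(-1,g)$. We write its wave operator as
\[
\Box=-\p_t^2+\Delta_g=\eta^{\al\be}\p_\al\p_\be+b^j\p_j .
\]
Let $N$ be a complete $n$-dimensional manifold without boundary, isometrically embedded in $\R^m$. Let $\Pi(p)$ be the orthogonal projection onto $T_pN$, and let $S(p)$ be the second fundamental form, extended to vanish when either argument is normal. For a map $u:\R\times M\to N$ and a section $\psi$ of $u^*TN$, the covariant derivative is $D_\al\psi=\Pi(u)\p_\al\psi$, and
\begin{equation}\label{gauss}
\p_\al\psi=D_\al\psi+S(u)(\p_\al u,\psi),\qquad
F_{\al\be}:=[D_\al,D_\be]=R(u)(\p_\al u,\p_\be u),
\end{equation}
where $R$ is the curvature tensor of $N$. We call $u$ a wave map if $\Box u\perp T_uN$, that is,
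\begin{equation}\label{wm}
\Box u=S(u)(\p^\al u,\p_\al u).
\end{equation}
The energy $E(\phi)=\frac12\int(|\p_t\phi|^2+|\n\phi|_g^2)\,\mathrm{dvol}_g$ of an $\R^m$-valued function satisfies
\begin{equation}\label{energy}
\frac{d}{dt}E(\phi)=-\int\ang{\Box\phi,\p_t\phi}\,\mathrm{dvol}_g ,
\end{equation}
so it is constant for wave maps.

\subsection{History and Overview}
On Minkowski space $\R^{1+d}$, global regularity for data that are small in the critical space $\dot H^{d/2}\times\dot H^{d/2-1}$ was first proved by Tao \cite{Tao1,Tao2}, for maps into spheres. Other targets were treated in \cite{KR,NSU,SS,Tat}, among other works. The argument of Shatah and Struwe \cite{SS} for $d\ge4$ is particularly short. They express $du$ in a Coulomb frame, bound the connection form in $L^1_tL^\infty_x$ by elliptic theory, and close with a Lorentz space version of the endpoint Strichartz estimate. Masmoudi and Planchon \cite{MP} later proved uniqueness without an auxiliary space-time bound.

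Lawrie \cite{Law} carried the method of \cite{SS} over to small perturbations of Euclidean $\R^4$. His proof has three main parts. The first constructs the Coulomb frame of $g$ and studies a nonlinear elliptic system with variable coefficients in Sobolev and Lorentz spaces. The second derives a coupled system of wave equations for $du$ from the Hodge Laplacian. The third reopens the parametrix argument of Metcalfe and Tataru \cite{MT} to obtain Besov space estimates for that system. Later work on curved backgrounds treats hyperbolic space \cite{LOS}, equivariant maps \cite{DZ}, and the local theory in two dimensions \cite{GJT}. We know of no other proof of Lawrie's theorem.

We keep the outline of \cite{SS,Law} and replace each of these three parts.
\begin{enumerate}
\item The frame is given by a formula, \eqref{frame}. Its estimates come from the fundamental theorem of calculus along rays. We need no minimization, no fixed point argument, and no parallelization of $N$.
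\item We differentiate the equation only in $t$, which commutes with $\Box$. This gives scalar wave equations for the components of $\p_tu$. The spatial derivatives are recovered with the Euclidean Riesz transforms.
\item The Lorentz space estimate for $\Box$ follows by interpolating between two cases of the published statement in \cite{MT}.
\end{enumerate}
The entire proof of the a priori estimate is contained in Sections \ref{sec:frame}--\ref{sec:apriori} and one paragraph of Section \ref{sec:linear}.

The idea of averaging gauges is old. Belinfante \cite{Bel} observed that in electrodynamics the Coulomb gauge is the average of the gauges attached to straight lines. Tao and Tian \cite{TT} averaged radial gauges for Yang--Mills fields. They note that in the abelian case this bounds the connection pointwise by $|\n|^{-1}|F|$, and they develop an inductive substitute in the non-abelian case. One difficulty there is that an average of orthonormal frames may degenerate. Our observation is that for small wave maps Hardy's inequality prevents this, because $F$ is quadratic in $\p u\in\dot H^1$. A single average therefore suffices. The result is only approximately orthonormal, as is the gauge in \cite{Tao1}. The remaining steps adapt known arguments, which we credit where they are used.

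\subsection{Notation}
Greek indices run from $0$ to $4$ and are raised with $\eta$. We write $\n$ for the Euclidean spatial gradient, $\p=(\p_t,\n)$, and $\La=|\n|$. Thus $\La^{-1}$ and $\La^{-2}$ are convolutions with positive multiples of $|x|^{-3}$ and $|x|^{-2}$, and
\begin{equation}\label{hls}
\|\La^{-1}f\|_{L^{q}}\lesssim\|f\|_{L^p},\qquad \tfrac1q=\tfrac1p-\tfrac14,\quad 1<p<4 .
\end{equation}
The only Lorentz space in the proof is $L^{8,2}=(L^6,L^{12})_{\frac12,2}\subset L^8$. In terms of the decreasing rearrangement, $\|f\|_{L^{8,2}}^2\simeq\int_0^\infty f^*(\tau)^2\tau^{-3/4}\,d\tau$. Implicit constants may depend on $N$.

\subsection{Geometric Framework}\label{sec:framework}
Let $g_0$ be the Euclidean metric and let $\ep>0$ be sufficiently small. We assume
\begin{gather}
\sum_{j\in\Z}\ \sup_{|x|\simeq2^j}\big(|x|^2|\n^2g|+|x||\n g|+|g-g_0|\big)\le\ep,\label{flat}\\
\n^kg\in L^2\quad\text{for all }k\ge3.\label{smooth}
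\end{gather}
Summing over dyadic annuli, we see that \eqref{flat} implies
\begin{equation}\label{lorentz}
\|g-g_0\|_{L^\infty}+\|\n g\|_{L^{4,1}}+\|\n^2g\|_{L^{2,1}}\lesssim\ep .
\end{equation}
In particular $\|b\|_{L^4}+\|\n g\|_{L^4}\lesssim\ep$, and all derivatives of $g$ are bounded. Since $\dot H^1\subset L^4$, the $\dot H^1$, $\dot H^2$ and $H^s$ norms defined by $g$ are equivalent to the Euclidean ones. We use the latter.

\begin{rem}\label{rem:hyp}
All three conditions are listed in \cite[\S1.5]{Law} and used in the proof there. That paper presents \eqref{flat} as a consequence of the other two, and so its main theorem mentions only those. In fact they do not imply \eqref{flat}, and under them alone the estimate \eqref{global} below is false, even for $N=\R^2$; see Section \ref{sec:trap}. We therefore state \eqref{flat} explicitly.
\end{rem}

We assume that $N$ has bounded geometry: $S$, $R$ and all their derivatives are bounded. Data in $H^s\times H^{s-1}(M;TN)$ are pairs $(u_0,u_1)\in H^s\times H^{s-1}(\R^4;\R^m)$ with $u_0\in N$ and $u_1\in T_{u_0}N$ almost everywhere. Thus the value at spatial infinity is the point $0\in N$. By completeness, a Sobolev map into $N$ is an absolutely continuous curve in $N$ along almost every line.

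Different sheets of a noncompact $N$ may come close together in $\R^m$, so we need a substitute $\om(p,p')$ for $|p-p'|$. For compact $N$ the two are comparable. Fix a small $r>0$ with $3r\sup|S|\le1$. If $d_N(p,p')<3r$, Taylor's formula along a minimizing geodesic gives
\begin{equation}\label{taylor}
\tfrac12d_N(p,p')\le|p-p'|\le d_N(p,p'),\qquad |(1-\Pi(p))(p'-p)|\lesssim|p-p'|^2 .
\end{equation}
Set $\om(p,p')=\min(|p-p'|,r)$ in this case, and $\om(p,p')=r$ otherwise. The two formulas agree for $2r\le d_N<3r$, and $\om\simeq\min(d_N,r)$. Hence, for $u,v\in H^1(M;N)$,
\begin{equation}\label{omega}
\begin{gathered}
|\Pi(u)-\Pi(v)|+|S(u)-S(v)|\lesssim\om(u,v),\qquad |\n\om(u,v)|\le|\n(u-v)|,\\
\|\om(u,v)\|_{L^4}\lesssim\|\n(u-v)\|_{L^2}.
\end{gathered}
\end{equation}
The last bound is Sobolev's inequality. It applies because $N$ is embedded and contains $0$, so that $\om(u,v)\lesssim|u|+|v|\in L^2$.

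\subsection{Main Result}
The following is \cite[Theorem 1.1]{Law}, with the hypotheses understood as in Remark \ref{rem:hyp}.

\begin{thm}\label{main}
Let $g$ and $N$ be as in Section \ref{sec:framework}. There is $\ep_0>0$ with the following property. If $(u_0,u_1)\in H^2\times H^1(M;TN)$ and
\begin{equation}\label{small}
\|u_0\|_{\dot H^2}+\|u_1\|_{\dot H^1}<\ep_0,
\end{equation}
then exactly one wave map with $(u,\p_tu)\in C(\R;H^2\times H^1(M;TN))$ has these initial data. It satisfies
\begin{equation}\label{global}
\|\p u\|_{L^\infty_t\dot H^1_x}+\|\p u\|_{L^2_tL^8_x}\lesssim\|u_0\|_{\dot H^2}+\|u_1\|_{\dot H^1}.
\end{equation}
If the data lie in $H^s\times H^{s-1}$ for some real $s\ge2$, then $(u,\p_tu)\in C(\R;H^s\times H^{s-1})$.
\end{thm}

\begin{rem}\label{rem:local}
Call data \emph{regular} if they are smooth and vanish outside a ball. Call a wave map regular if it is smooth and, on each compact time interval, vanishes outside a ball. Like \cite{Law}, we use the classical local theory \cite{GWE}: regular data generate a regular wave map, which can be continued as long as $\|\p u(t)\|_{H^4}$ stays bounded. Apart from this and textbook analysis, we quote only the linear Theorem \ref{thm:MT}.
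\end{rem}

\begin{rem}
The uniqueness proof in \cite{Law} assumes $\p u\in L^2_tL^8_x$, although the statement there does not. We treat that class in Section \ref{sec:unique} and remove the assumption in Section \ref{sec:uncond}. Nothing else depends on Section \ref{sec:uncond}.
\end{rem}

\section{Uniqueness}\label{sec:unique}

The following difference estimate is due to Shatah and Struwe \cite{SS}.

\begin{lem}\label{lem:diff}
Let $u,v$ be wave maps of class $C([0,T];H^2\times H^1)$, and suppose that $\mu=|\p u|+|\p v|$ lies in $L^2_tL^8_x$. Then
\[
\|\p(u-v)\|_{L^\infty_tL^2_x}\lesssim\|\p(u-v)(0)\|_{L^2}\exp\big(C\|\mu\|_{L^2_tL^8_x}^2\big).
\]
\end{lem}

\begin{proof}
For $w=u-v$ we have
\[
\Box w=(S(u)-S(v))(\p^\al v,\p_\al v)+S(u)(\p^\al(u+v),\p_\al w).
\]
The last term is normal at $u$, and the normal part of $\p_tw$ is $(\Pi(u)-\Pi(v))\p_tv$. Therefore $|\ang{\Box w,\p_tw}|\lesssim\mu^2\om(u,v)|\p w|$. By \eqref{energy} and \eqref{omega}, $\frac{d}{dt}E(w)\lesssim\|\mu\|_{L^8}^2E(w)$. Now apply Gronwall's inequality.
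\end{proof}

\section{Averaged Frame \& Pointwise Estimates}\label{sec:frame}

Let $u$ be a regular wave map, and fix an orthonormal basis $\bar e_1,\dots,\bar e_n$ of $T_0N$. For $\theta\in S^3$, the curve $s\mapsto u(t,x+s\theta)$ equals $0$ for large $s$. Transport $\bar e_a$ parallel along this curve back to $s=0$, and call the result $e_a^\theta(t,x)\in T_{u(t,x)}N$. Since parallel transport solves a linear ODE, $e_a^\theta$ is smooth in $(t,x,\theta)$. With $d\theta$ the uniform probability measure, define
\begin{equation}\label{frame}
e_a=\int_{S^3}e_a^\theta\,d\theta .
\end{equation}
These are smooth sections of $u^*TN$ with $|e_a|\le1$. The rays are Euclidean, and $g$ plays no role in the definition. We abbreviate $\ang{\xi,e}=(\ang{\xi,e_a})_{a=1}^n$.

\begin{prop}\label{prop:frame}
At every time at which $\|\p u\|_{\dot H^1}$ is sufficiently small,
\begin{enumerate}
\item[(i)] $\|De\|_{L^4}\lesssim\|\p u\|_{\dot H^1}^2$;
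\item[(ii)] $\|De\|_{L^\infty}\lesssim\|\p u\|_{L^{8,2}}^2$;
\item[(iii)] $\|D^2e\|_{L^{8/3}}\lesssim\|\p u\|_{L^8}\|\p u\|_{\dot H^1}$;
\item[(iv)] $|\ang{\xi,e}|\simeq|\xi|$ for all $\xi\in T_uN$.
\end{enumerate}
Here $D$ includes the time derivative.
\end{prop}

\begin{proof}
Put $I_\theta h(x)=\int_0^\infty h(x+s\theta)\,ds$. In polar coordinates,
\begin{equation}\label{polar}
\int_{S^3}I_\theta h\,d\theta=c\La^{-1}h .
\end{equation}
Write $D_\theta=\theta^jD_j$ and $F_{\theta\al}=\theta^jF_{j\al}$. Since $D$ is a metric connection, any section $\psi$ that vanishes for large $x\cdot\theta$ satisfies $|\psi|\le I_\theta|D_\theta\psi|$. This applies to the derivatives of $e^\theta$, because $e^\theta=\bar e$ for large $x\cdot\theta$. Differentiating $D_\theta e^\theta=0$ gives
\begin{align*}
D_\theta D_\al e^\theta&=F_{\theta\al}e^\theta,\\
D_\theta D_\be D_\al e^\theta&=(D_\be F_{\theta\al})e^\theta+F_{\theta\al}D_\be e^\theta+F_{\theta\be}D_\al e^\theta .
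\end{align*}
Let $f=|\p u|^2$, so that $|F|\lesssim f$. As $I_\theta f$ decreases along the ray, we obtain $|De^\theta|\lesssim I_\theta f$ and $|D^2e^\theta|\lesssim I_\theta|DF|+(I_\theta f)^2$. Averaging in $\theta$,
\begin{equation}\label{pointwise}
|De|\lesssim\La^{-1}f,\qquad |D^2e|\lesssim\La^{-1}|DF|+\int_{S^3}(I_\theta f)^2\,d\theta .
\end{equation}

The first bound gives (i) by \eqref{hls}. It gives (ii) by the rearrangement inequality, since the rearrangement of $|x|^{-3}$ is $c\tau^{-3/4}$.

For (iii), note that \eqref{wm} controls $\p_t^2u$, so $\|\p^2u\|_{L^2}\lesssim\|\p u\|_{\dot H^1}$. Since $|DF|\lesssim|\p u|(|\p^2u|+|\p u|^2)$,
\[
\big\|\La^{-1}|DF|\big\|_{L^{8/3}}\lesssim\|DF\|_{L^{8/5}}\lesssim\|\p u\|_{L^8}\|\p u\|_{\dot H^1}.
\]
For the last term in \eqref{pointwise} we use Hedberg's device \cite{Hed}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By Cauchy--Schwarz,
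\begin{align*}
\Big\|\int_\rho^{2\rho}f(x+s\theta)\,ds\Big\|_{L^2(d\theta)}
&\lesssim\rho^{-1}\|f\|_{L^2(B(x,2\rho))}\\
&\lesssim\min\big(\rho^{-1}\|f\|_{L^2},\ \rho\,\mathcal M(f^2)(x)^{1/2}\big).
\end{align*}
Summing over dyadic $\rho$ and squaring, $\int(I_\theta f)^2d\theta\lesssim\|f\|_{L^2}\mathcal M(f^2)^{1/2}$. As $\mathcal M$ is bounded on $L^{4/3}$, the $L^{8/3}$ norm of this is $\lesssim\|f\|_{L^2}\|f\|_{L^{8/3}}\le\|\p u\|_{L^4}^3\|\p u\|_{L^8}$. This proves (iii).

For (iv), let $\ga_{ab}=\ang{e_a,e_b}-\de_{ab}$. As $|x|\to\infty$, the proportion of rays from $x$ that meet the support of $u(t)$ tends to zero, and so $\ga\to0$. Hence $|\ga|\le I_\theta|\n\ga|\lesssim I_\theta|De|$ for every $\theta$. By \eqref{polar}, \eqref{pointwise} and Hardy's inequality,
\[
|\ga(x)|\lesssim\La^{-2}f(x)=c\int\frac{|\p u(y)|^2}{|x-y|^2}\,dy\lesssim\|\p u\|_{\dot H^1}^2 .
\]
Thus the Gram matrix of $e_1,\dots,e_n$ is close to the identity, which proves (iv).
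\end{proof}

\section{Wave Equation for $\p_tu$}\label{sec:wave}

With $u$ and $e$ as above, define the $\R^n$-valued functions
\[
q_\al=\ang{\p_\al u,e},\qquad K_{\al\be}=\ang{\p_\be u,D_\al e}.
\]
They are smooth and compactly supported in $x$. Since $\p_\be u$ is tangent,
\begin{equation}\label{dq}
\p_\al q_\be=\ang{\p_\al\p_\be u,e}+K_{\al\be}.
\end{equation}
Together with $\ang{\Box u,e}=0$, this gives the usual div--curl form of the wave map equation:
\begin{align}
\p_\al q_\be-\p_\be q_\al&=K_{\al\be}-K_{\be\al},\label{curl}\\
-\p_tq_0+(g^{ij}\p_i+b^j)q_j&=\eta^{\al\be}K_{\al\be}.\label{div}
\end{align}
The next proposition says that $q_0$ is a free wave up to a cubic error, and that it controls all of $\p u$.

\begin{prop}\label{prop:q}
At every time at which $\|\p u\|_{\dot H^1}$ is sufficiently small,
\begin{gather}
\|\Box q_0\|_{L^2}\lesssim\|\p u\|_{L^{8,2}}^2\|\p u\|_{\dot H^1},\label{cubic}\\
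\|\p u\|_{L^{8,2}}\lesssim\|\La^{-1}\p q_0\|_{L^{8,2}},\qquad \|\p u\|_{\dot H^1}\simeq\|\p q_0\|_{L^2}.\label{recover}
\end{gather}
\end{prop}

\begin{proof}
Differentiate \eqref{div} in $t$ and use \eqref{curl} to get
\[
\Box q_0=\eta^{\al\be}\p_tK_{\al\be}+(g^{ij}\p_i+b^j)(K_{j0}-K_{0j}).
\]
Since $\|bK\|_{L^2}\le\|b\|_{L^4}\|K\|_{L^4}\lesssim\|\n K\|_{L^2}$, we have
\[
\|\Box q_0\|_{L^2}\lesssim\|\p K\|_{L^2}\lesssim\|\p^2u\|_{L^2}\|De\|_{L^\infty}+\|\p u\|_{L^8}\|D^2e\|_{L^{8/3}} .
\]
Now \eqref{cubic} follows from Proposition \ref{prop:frame} (ii) and (iii).

Let $Z$ be either $\dot H^1$ or $L^{8,2}$. On $Z$ the Riesz transforms are bounded, multiplication by $g^{ij}-g_0^{ij}$ has norm $O(\ep)$, and
\[
\|\La^{-1}h\|_Z\lesssim\|a\|_{L^4}\|q\|_Z\qquad\text{whenever }|h|\le|a||q|.
\]
For $\dot H^1$ these facts follow from H\"older's and Sobolev's inequalities. For $L^{8,2}$ they follow by interpolation between $L^6$ and $L^{12}$, using \eqref{hls}.

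By Proposition \ref{prop:frame} (iv), $|q|\simeq|\p u|$, and so $|K|\lesssim|De||q|$. In terms of the Euclidean curl and divergence of $(q_1,\dots,q_4)$, equations \eqref{curl} and \eqref{div} read
\begin{align*}
\operatorname{curl}q&=O(|De||q|),\\
\operatorname{div}q&=\p_tq_0-\p_i\big((g^{ij}-g_0^{ij})q_j\big)+O\big((|\n g|+|De|)|q|\big).
\end{align*}
Riesz transforms recover $(q_1,\dots,q_4)$ from $\La^{-1}\operatorname{div}q$ and $\La^{-1}\operatorname{curl}q$, and recover $q_0$ from $\La^{-1}\n q_0$. Hence
\[
\|q\|_Z\lesssim\|\La^{-1}\p q_0\|_Z+(\ep+\|De\|_{L^4})\|q\|_Z ,
\]
and the last term can be absorbed by Proposition \ref{prop:frame} (i). Taking $Z=L^{8,2}$ gives the first half of \eqref{recover}. Taking $Z=\dot H^1$ gives $\|\n q\|_{L^2}\lesssim\|\p q_0\|_{L^2}$. Finally, \eqref{gauss}, \eqref{dq} and (iv) show that
\[
|\n\p u|\lesssim|\n q|+|K|+|\p u|^2,\qquad |\p q_0|\lesssim|\p^2u|+|K| .
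\]
As $|K|+|\p u|^2$ has $L^2$ norm $O(\|\p u\|_{\dot H^1}^2)$, the second half follows.
\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

In Section \ref{sec:linear} we deduce from \cite{MT} that, uniformly on time intervals $[0,T]$,
\begin{equation}\label{strichartz}
\|\p\phi\|_{L^\infty_tL^2_x}+\|\La^{-1}\p\phi\|_{L^2_tL^{8,2}_x}\lesssim\|\p\phi(0)\|_{L^2}+\|\Box\phi\|_{L^1_tL^2_x}.
\end{equation}

\begin{prop}\label{prop:apriori}
Let $u$ be a regular wave map whose data satisfy \eqref{small}. If $\ep_0$ is small enough, then on the whole interval of existence
\[
\|\p u\|_{L^\infty_t\dot H^1_x}+\|\p u\|_{L^2_tL^{8,2}_x}\lesssim\|\p u(0)\|_{\dot H^1}.
\]
\end{prop}

\begin{proof}
Let $X(T)$ be the left side computed on $[0,T]$. It is continuous in $T$, and $X(0)=\|\p u(0)\|_{\dot H^1}$. While $X(T)$ is small, Proposition \ref{prop:q} and \eqref{strichartz} with $\phi=q_0$ give
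\[
X(T)\lesssim X(0)+X(T)^3 .
\]
By continuity, $X(T)\lesssim X(0)$ for all $T$. Negative times follow by time reversal.
\end{proof}

\section{Higher Regularity}\label{sec:higher}

\begin{prop}\label{prop:higher}
A regular wave map whose data satisfy \eqref{small} extends to all of $\R$, and for each integer $k\ge1$,
\[
\|\p u(t)\|_{H^k}\le C_k\exp(C_k|t|)\,\|\p u(0)\|_{H^k},
\]
where $C_k$ depends only on $k$, $g$ and $N$.
\end{prop}

No frame is needed here. As in the energy estimates of \cite{GWE}, we use that $S$ takes normal values. A \emph{monomial} in $V$ of degree $\ell$ and weight $w$ is a product $P=\prod_{i=1}^\ell|\n^{a_i}V|$ with $\sum(a_i+1)=w$.

\begin{lem}\label{lem:GN}
Let $k\ge1$, let $V\in H^k$ with $\|V\|_{L^4}\le1$, and let $P$ be a monomial in $V$ with all $a_i\le k$.
\begin{enumerate}
\item[(i)] If $P$ has weight $k+1$, then $\|P\|_{L^2}\lesssim_k\|\n^kV\|_{L^2}$.
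\item[(ii)] If $P$ has weight $2k+3$ and degree $\ell\ge4$, then $\|P\|_{L^1}\lesssim_k\|V\|_{L^8}^2\|\n^kV\|_{L^2}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<\sigma\le1$, the Gagliardo--Nirenberg inequality \cite{Nir} gives
\[
\|\n^{a_i}V\|_{L^{2/\vartheta_i}}\lesssim\|\n^kV\|_{L^2}^{\vartheta_i}\|V\|_{L^{4/\sigma}}^{1-\vartheta_i},\qquad \vartheta_i=\frac{a_i+\sigma}{k+\sigma}.
\]
For (i) take $\sigma=1$, so that $\sum\vartheta_i=1$. For (ii) take $\sigma=\frac{\ell-3}{\ell-2}$, so that $\sum\vartheta_i=2$ and $\|V\|_{L^{4/\sigma}}^{\ell-2}\le\|V\|_{L^8}^2\|V\|_{L^4}^{\ell-4}$. In both cases H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:higher}]
Let $V=\p u$. By Proposition \ref{prop:apriori}, $\|V\|_{L^4}\le1$. Apply $\n^k$ to \eqref{wm}. Then $\Box\n^ku$ is a sum of three kinds of terms, each of which we pair with $\n^k\p_tu$.

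First come the terms in which some derivative falls on $g$ or $b$. They are bounded by monomials of weight at most $k+1$. By Lemma \ref{lem:GN} (i), their $L^2$ norms are $\lesssim\|V\|_{H^k}$.

All other terms have weight $k+2$. Those in which some derivative falls on $S(u)$ have degree at least $3$. Their products with $\n^k\p_tu$ are covered by Lemma \ref{lem:GN} (ii).

The remaining terms have degree $2$ and are normal to $N$. They therefore see only
\[
(1-\Pi(u))\n^k\p_tu=\n^k(\Pi(u)\p_tu)-\Pi(u)\n^k\p_tu ,
\]
which is bounded by monomials of weight $k+1$ and degree at least $2$. So Lemma \ref{lem:GN} (ii) applies again.

By \eqref{energy}, the quantity $E_k=\sum_{j=0}^kE(\n^ju)\simeq\|V\|_{H^k}^2$ thus obeys
\[
|E_k'|\lesssim_k(1+\|V\|_{L^8}^2)E_k .
\]
Gronwall's inequality and Proposition \ref{prop:apriori} give the stated bound. The case $k=4$ and Remark \ref{rem:local} give global existence.
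\end{proof}

\section{Existence \& Proof of Theorem \ref{main}}\label{sec:exist}

We obtain the solution as a strong limit of regular ones, in the manner of \cite{BS,Tat}. This yields continuity in time and persistence of regularity together.

Fix a real $s\ge2$ and an integer $k>s$. For any functions $h_j$,
\begin{equation}\label{sum}
\Big\|\sum_jh_j\Big\|_{H^{s-1}}^2\lesssim\sum_jc_j^2,\qquad c_j:=2^{j(s-1)}\big(\|h_j\|_{L^2}+2^{-jk}\|h_j\|_{H^k}\big).
\end{equation}
Indeed, for $i\le j$ we have $|\ang{h_i,h_j}_{H^{s-1}}|\le\|h_i\|_{H^s}\|h_j\|_{H^{s-2}}\le2^{i-j}c_ic_j$.

\begin{proof}[Proof of Theorem \ref{main}]
Let the data lie in $H^s\times H^{s-1}$ and satisfy \eqref{small}. Put $V=(u_1,\n u_0)$. Mollifying at scale $2^{-j}$ and projecting to $N$ produces regular data $(u_0^j,u_1^j)$ such that $V^j=(u_1^j,\n u_0^j)$ satisfies
\begin{equation}\label{approx}
2^{j(s-1)}\big(\|V^j-V\|_{L^2}+2^{-jk}\|V^j\|_{H^k}\big)\in\ell^2_j ;
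\end{equation}
see Section \ref{sec:density}. By \eqref{sum} with $h_j=V^{j+1}-V^j$, we have $V^j\to V$ in $H^{s-1}$. So for large $j$ these data satisfy \eqref{small}, and they generate global regular wave maps $u^j$.

Now let $h_j=\p(u^{j+1}-u^j)(t)$ with $|t|\le T$. Lemma \ref{lem:diff} and Propositions \ref{prop:apriori} and \ref{prop:higher} give
\[
\|h_j\|_{L^2}\lesssim\|V^{j+1}-V^j\|_{L^2},\qquad \|h_j\|_{H^k}\lesssim_{k,T}\|V^{j+1}\|_{H^k}+\|V^j\|_{H^k}.
\]
By \eqref{approx} and \eqref{sum}, $\p u^j$ converges in $C([-T,T];H^{s-1})$. Hence $u^j$ converges in $C([-T,T];L^4)$ to a map $u$ with the given data. Since $u(t)=u_0+\int_0^t\p_tu$, we have $(u,\p_tu)\in C(\R;H^s\times H^{s-1})$.

By \eqref{omega}, $\sum_j\om(u^{j+1},u^j)$ lies in $L^4$ at each time. As $N$ is complete, $u^j\to u$ in $N$ almost everywhere. So $\Pi(u^j)\to\Pi(u)$ and $S(u^j)\to S(u)$ boundedly almost everywhere. It follows that $\p u$ is tangent and that $u$ solves \eqref{wm}. The bound \eqref{global} follows from Proposition \ref{prop:apriori} and Fatou's lemma.

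Lemma \ref{lem:diff} shows that $u$ is the only solution with $\p u\in L^2_tL^8_x$. In particular $u$ does not depend on $s$. Section \ref{sec:uncond} shows that there is no other solution in $C(\R;H^2\times H^1)$.
\end{proof}

\section{Linear Dispersive Estimates}\label{sec:linear}

Call $(\rho,p,q)$ admissible if $2\le p\le\infty$, $2\le q<\infty$, $\frac1p+\frac4q=2-\rho$ and $\frac2p+\frac3q\le\frac32$. We quote \cite[Theorem 6]{MT} in four space dimensions, for time-independent coefficients and with no potential.

\begin{thm}[Metcalfe--Tataru]\label{thm:MT}
Let $L=-\p_t^2+\p_ia^{ij}\p_j+\be^j\p_j$. Suppose that $a$ satisfies \eqref{flat} and that $\sum_j\sup_{|x|\simeq2^j}(|x|^2|\n\be|+|x||\be|)\le\ep$, with $\ep$ sufficiently small. Then for $|s|\le1$ and any two admissible triples,
\[
\|\La^{s-\rho_1}\p\phi\|_{L^{p_1}_tL^{q_1}_x}\lesssim\|\p\phi(0)\|_{\dot H^s}+\|\La^{s+\rho_2}L\phi\|_{L^{p_2'}_tL^{q_2'}_x}.
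\]
\end{thm}

By \eqref{flat} this applies to $L=\Box$, for which $a^{ij}=g^{ij}$ and $\be^j=g^{ij}\p_i\log\sqrt{|g|}$.

\begin{proof}[Proof of \eqref{strichartz}]
By \eqref{energy} and Duhamel's formula, it suffices to bound the second term when $\Box\phi=0$. Use the triple $(\frac56,2,6)$ with $s=-\frac16$, and the triple $(\frac76,2,12)$ with $s=\frac16$. They show that the map $(\La\phi(0),\p_t\phi(0))\mapsto\La^{-1}\p\phi$ is bounded
\[
\dot H^{-1/6}\to L^2_tL^6_x\qquad\text{and}\qquad\dot H^{1/6}\to L^2_tL^{12}_x .
\]
As in the flat case \cite{SS}, we apply real interpolation. The functor $(\cdot,\cdot)_{\frac12,2}$ turns the two domains into $L^2$ and the two ranges into $L^2_tL^{8,2}_x$; see \cite[\S1.18]{Tri}.
\end{proof}

In Section \ref{sec:uncond} we also use the case $s=0$ with the triples $(0,\infty,2)$ and $(1,2,8)$. If $\Box\phi=G_1+G_2$, it gives
\begin{equation}\label{double}
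\|\p\phi\|_{L^\infty_tL^2_x}+\|\La^{-1}\p\phi\|_{L^2_tL^8_x}\lesssim\|\p\phi(0)\|_{L^2}+\|G_1\|_{L^1_tL^2_x}+\|\n G_2\|_{L^2_tL^{8/7}_x}.
\end{equation}

\section{Appendix}

\subsection{Approximation by Regular Data}\label{sec:density}
We prove \eqref{approx} by the method of Schoen and Uhlenbeck \cite{SU}. Choose $\varphi\in C_c^\infty(B(0,1))$ with $\hat\varphi(\xi)=1+O(|\xi|^k)$. Convolve $(u_0,u_1)$ with $2^{4j}\varphi(2^j\cdot)$, and then multiply by a compactly supported cutoff so wide that the pair changes by at most $2^{-jk}$ in $H^{k+1}$. Call the result $(f_0^j,f_1^j)$, and put $W^j=(f_1^j,\n f_0^j)$. Since
\[
\sum_{j\ge0}2^{2j(s-1)}\min\big(1,2^{-j}(1+|\xi|)\big)^{2k}\lesssim(1+|\xi|)^{2(s-1)},
\]
Plancherel's theorem shows that \eqref{approx} holds with $W^j$ in place of $V^j$. By \eqref{sum}, $W^j\to V$ in $H^1$, so $\|W^j\|_{L^4}\le1$ for large $j$.

Bounded geometry provides $r_1>0$ with the following properties. For each $p\in N$, the nearest point projection $\pi_p$ onto the intrinsic ball $B_N(p,r)$ is smooth on the Euclidean ball $B(p,r_1)$, with derivatives bounded uniformly in $p$. Moreover $\pi_p=\pi_{p'}$ on their common domain if $d_N(p,p')<r_1$.

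For $B=B(x,2^{-j})$, integration along segments gives the Poincar\'e inequality
\[
|B|^{-2}\int_B\int_Bd_N(u_0(y),u_0(z))\,dy\,dz\lesssim\|\n u_0\|_{L^4(B)} .
\]
The right side tends to zero as $j\to\infty$, uniformly in $x$. So there are $\de_j\to0$ and, for each $x$, a point $p\in N$ such that the mean of $d_N(u_0,p)$ over $B$ is less than $\de_j$. Any two such points are within intrinsic distance $2\de_j$, the same $p$ serves for all nearby $x$, and $|f_0^j(x)-p|\lesssim_\varphi\de_j+2^{-jk}$. Hence, for large $j$,
\[
u_0^j=\pi_p(f_0^j),\qquad u_1^j=d\pi_p(f_0^j)f_1^j
\]
are well defined smooth data. They are regular: where $f_0^j=0$, the point $p$ is close to $0$ in $\R^m$, hence in $N$, and so $\pi_p(0)=0$.

We have $V^j=d\pi_p(f_0^j)W^j$, so Lemma \ref{lem:GN} (i) gives $\|V^j\|_{H^k}\lesssim_k\|W^j\|_{H^k}$. Also $V=\Pi(u_0)V$ and $d\pi_p(u_0^j)=\Pi(u_0^j)$, so
\[
|V^j-V|\lesssim|W^j-V|+\big(|f_0^j-u_0|+|u_0-u_0^j|+\om(u_0^j,u_0)\big)|V| .
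\]
By Sobolev's inequality and \eqref{omega}, $\|V^j-V\|_{L^2}\lesssim\|W^j-V\|_{L^2}+\ep_0\|V^j-V\|_{L^2}$, with a constant independent of $s$ and $k$. Absorbing the last term proves \eqref{approx}.

\subsection{Uniqueness without a Space-Time Bound}\label{sec:uncond}
We follow the strategy of \cite{MP}: an arbitrary solution is compared with a good one at lower regularity, using the double endpoint estimate. Here only the good solution needs a frame.

\begin{lem}\label{lem:uncond}
There is $\de>0$ with the following property. Let $u$ be a regular wave map and $v$ a wave map of class $C([0,T];H^2\times H^1)$. Suppose that $\|\p u\|_{L^\infty_t\dot H^1_x}$, $\|\p u\|_{L^2_tL^{8,2}_x}$ and $\|\p v\|_{L^\infty_t\dot H^1_x}$ are at most $\de$. Then
\[
\|\p(v-u)\|_{L^\infty_tL^2_x}\lesssim\|\p(v-u)(0)\|_{L^2}.
\]
\end{lem}

\begin{proof}
Let $e$ be the averaged frame of $u$, and set
\begin{gather*}
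w=v-u,\quad z=|w|+\om(u,v),\quad\mu=|\p u|+|\p v|,\quad Q=\Pi(v)-\Pi(u),\\
\phi=\ang{w,e},\qquad\zeta=\ang{\p w,e}=\p\phi-\ang{w,\p e}.
\end{gather*}
By \eqref{gauss} and Proposition \ref{prop:frame}, $\|\mu\|_{L^4}+\|\p e\|_{L^4}+\|\n\zeta\|_{L^2}\lesssim\de$. Let $Y$ be the left side of \eqref{double} on $[0,T]$. It is finite, since $\p\phi\in L^\infty_t(L^2_x\cap L^{8/3}_x)$.

\emph{Step 1: $\phi$ controls $w$.} The normal part of $\p w$ at $u$ is $Q\p v$, and $|Q|\lesssim z$. By Proposition \ref{prop:frame} (iv),
\begin{equation}\label{tangent}
|\p w|\lesssim|\zeta|+z\mu,\qquad z\lesssim|\phi|+z^2 .
\end{equation}
The second bound uses \eqref{taylor} when $z<r$, and is trivial otherwise. By \eqref{omega} and Sobolev's inequality, $\|z\|_{L^4}\lesssim\|\n w\|_{L^2}$ and $\|z^2\|_{L^8}\lesssim\|z\n z\|_{L^{8/3}}\lesssim\de\|z\|_{L^8}$. Absorbing small terms, and using \eqref{hls} for $\ang{w,\p e}$, we get
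\begin{equation}\label{control}
\|\p w\|_{L^2}\simeq\|\p\phi\|_{L^2},\qquad \|z\|_{L^8}+\|\La^{-1}\zeta\|_{L^8}\lesssim\|\La^{-1}\p\phi\|_{L^8}.
\end{equation}

\emph{Step 2: the equation for $\phi$.} Since $\Pi(u)\Box u=\Pi(v)\Box v=0$, the product rule and \eqref{gauss} give $\Box\phi=G_1+G_2$, where
\begin{align*}
G_1&=2\ang{\p^\al w,D_\al e}+\ang{w,\Box e},\\
G_2&=2\ang{Q\p^\al v,S(u)(\p_\al u,e)}-\ang{QS(v)(\p^\al v,\p_\al v),e}.
\end{align*}
When we compute $\Box e$ from \eqref{gauss}, second derivatives of $u$ appear only through $S(u)(\Box u,e)=0$. So $|\Box e|\lesssim|D^2e|+(|\p u|+|b|)|De|+|\p u|^2$, and Proposition \ref{prop:frame} gives
\[
\|G_1\|_{L^2}\lesssim\|\p w\|_{L^2}\|\p u\|_{L^{8,2}}^2+\|w\|_{L^8}\|\p u\|_{L^8}.
\]

The derivative of $\Pi$ is expressed by $S$, so $|\n Q|\lesssim|\n w|+z\mu$. Hence
\[
|\n G_2|\lesssim\mu^2|\p w|+z\mu h,\qquad h=|\n\p u|+|\n\p v|+\mu(\mu+|\p e|+|\n g|),
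\]
and $\|h\|_{L^2}\lesssim\de$. By \eqref{tangent}, $\mu\le2|\p u|+|\p w|\lesssim|\p u|+|\zeta|+z\mu$. Using also $|\zeta|\lesssim\mu$, we find
\[
\mu^2|\p w|\lesssim\mu^2|\zeta|+z\mu^3\lesssim\mu\big(|\zeta||\p u|+|\zeta|^2+zh\big).
\]
The Gagliardo--Nirenberg inequality gives $\|\zeta\|_{L^{16/5}}^2\lesssim\|\La^{-1}\zeta\|_{L^8}\|\n\zeta\|_{L^2}$. Therefore
\[
\|\n G_2\|_{L^{8/7}}\lesssim\de\big(\|\p w\|_{L^2}\|\p u\|_{L^8}+\|\La^{-1}\zeta\|_{L^8}+\|z\|_{L^8}\big).
\]
Now \eqref{double} and \eqref{control} yield $Y\lesssim\|\p w(0)\|_{L^2}+\de Y$, and the lemma follows.
\end{proof}

To finish the proof of Theorem \ref{main}, take $\ep_0$ so small that the left side in Proposition \ref{prop:apriori} is at most $\de/2$. Let $u=\lim u^j$ be the solution from Section \ref{sec:exist}, and let $v$ be any solution in $C(\R;H^2\times H^1)$ with the same data. Suppose that $\|\p v\|_{\dot H^1}\le\de$ on $[0,T]$. Applying Lemma \ref{lem:uncond} to $u^j$ and $v$ and letting $j\to\infty$, we get $v=u$ on $[0,T]$. Thus $\|\p v\|_{\dot H^1}\le\de/2$ there. By continuity this holds for every $T$, and time reversal gives $v=u$ on $\R$.

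\subsection{A Trapping Metric}\label{sec:trap}
We justify Remark \ref{rem:hyp} by showing that \eqref{smooth} and \eqref{lorentz} do not imply \eqref{global}. The mechanism is the classical one of waves concentrating along a trapped ray; compare \cite{Ral}. This subsection is not used in the proof of Theorem \ref{main}.

Write $x=(\varrho\cos\vartheta,\varrho\sin\vartheta,x_3,x_4)$ and $y=(\varrho-1,x_3,x_4)$. Fix a nonnegative $\chi\in C_c^\infty(\{|y|<1\})$ with $\chi(0)=3$. For small $\tau>0$ let
\[
g=dy^2+a(y)^2d\vartheta^2,\qquad a=\varrho+\tau\chi(y/\tau).
\]
Then $g-g_0$ is smooth and supported in a set of volume $O(\tau^3)$, and its $k$-th derivatives are $O(\tau^{1-k})$. So \eqref{smooth} holds, and the left side of \eqref{lorentz} is $O(\tau^{1/2})$. Fix $\tau$ so that \eqref{lorentz} holds.

On functions $\exp(i\ell\vartheta)\psi(y)$, the operator $-\Delta_g$ acts as $-a^{-1}\operatorname{div}(a\n\,\cdot)+\ell^2a^{-2}$. Let $\psi$ be its normalized first Dirichlet eigenfunction on $\{|y|<2\tau\}$, with eigenvalue $\lambda^2$. Since $a(0)=1+3\tau$, a fixed test function supported near $0$ shows that
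\[
\ell^2\lesssim\lambda^2\le\ell^2(1+\tfrac52\tau)^{-2}+O(1).
\]
On the shell $\tau<|y|<2\tau$ we have $a\le1+2\tau$, so $\ell^2a^{-2}-\lambda^2\gtrsim\ell^2$ there for large $\ell$. Let $\be$ be a cutoff supported in the shell. Testing the eigenvalue equation against $a\be^2\psi$ gives $\|\be\psi\|_{L^2}\lesssim\ell^{-1}\|\psi\n\be\|_{L^2}$. By iteration and interior regularity, $\psi=O(\ell^{-\infty})$ in $H^2$ on compact subsets of the shell.

Let $\be_0\in C_c^\infty(\{|y|<2\tau\})$ equal $1$ for $|y|\le\frac32\tau$, and set $\phi=\exp(i\lambda t+i\ell\vartheta)\be_0\psi$. Uniformly in $t$,
\[
\|\Box\phi\|_{H^1}=O(\ell^{-\infty}),\qquad\|\p\phi\|_{\dot H^1}\lesssim\ell^2,\qquad\|\p_t\phi\|_{L^8}\gtrsim\ell .
\]
For $N=\R^2$, wave maps are free waves. Suppose that all solutions with data satisfying \eqref{small} obeyed a uniform bound on $\|\p u\|_{L^2_tL^8_x}$. Then linearity and Duhamel's formula would give $\ell T^{1/2}\lesssim\ell^2+T\,O(\ell^{-\infty})$ for every $T$. This fails for $T=\ell^3$ and large $\ell$.

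\end{document}
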